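# Anomaly cancellation forces a surjective topological Witten genus SQFT → TMF

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson-Freyd and Yamashita proposed two axioms for the spectrum SQFT of two-dimensional supersymmetric field theories. They proved that if such a spectrum is periodic, then its period is divisible by 576. We prove that, under the same hypotheses, its Witten genus lifts to a map of spectra SQFT → TMF that is surjective on the homology of every spectrum. The main new ingredient is a theorem about string bordism: every TMF-homology class comes from a string bordism class after multiplication by a power of Δ²⁴.

## 1. Introduction

Write M = MString, T = TMF and 𝒦 = KO((q)). We use ⊗ for the smash product and X_* for π_*X. Let MF be the ring of integral weakly holomorphic modular forms, and let H = Σ^{4ℤ}Hℚ((q)).

Johnson-Freyd and Yamashita [JY] consider an E_∞-ring R, their SQFT, with two properties.

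**(H1)** There is a commutative diagram of E_∞-rings

$$\begin{array}{ccccc} M&\xrightarrow{\ s\ }&R&\xrightarrow{\ \Phi\ }&H\mathrm{MF}^{\mathbb Q}\\ \downarrow&&\downarrow{\scriptstyle\varphi}&&\downarrow\\ \mathrm{MSpin}&\longrightarrow&\mathcal K&\longrightarrow&H.\end{array}$$

The bottom maps are the Witten orientation and the Pontryagin character, and the right-hand map is q-expansion.

**(H2)** π₋₂₁R = 0.

The spectrum T satisfies both. We call its structure maps σ, φ_T and Φ_T.

Let I_ℤ be the Anderson dual of the sphere. Let α: 𝒦 → Σ⁻²⁰I_ℤ be the map corresponding to the homomorphism π₋₂₀𝒦 = 2ℤ((q)) → ℤ that sends g to the constant term of ½Δg. The composite αφ is the *heterotic anomaly* of R. It vanishes under (H2) [JY].

### Previous results

The main theorem of [JY] says that, under (H1) and (H2), the degree of every homogeneous unit of R_* is divisible by 576.

Tachikawa and Yonekura [TYo, §5.7] went further, at a physical level of rigour. Under assumptions that include (H2), they showed that the primary and secondary invariants of field theories take exactly the same values as those of classes in T_*. They also constructed a tertiary pairing, which is evaluated in further examples in [WY].

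These results concern individual invariants on homotopy groups. The existence of a map R → T is listed in [JY] as a separate part of the Segal–Stolz–Teichner conjecture, for which the authors know no convincing physical argument.

On the bordism side, M_* → tmf_* is surjective, by Hopkins–Mahowald [Ho] and Devalapurkar [De]. Building on Laures–Schuster [LS], Tokic [To] proved that σ has a section K(2)-locally at the prime 2, after tensoring with a Galois extension of the sphere of degree 96.

### New results

**Theorem 1.** *Let R satisfy (H1), and suppose that π₋₂₁R is a torsion group. The following are equivalent.*

1. *The anomaly αφ vanishes, and Δ⁻ᵈ lies in Φ(R_*) for some d > 0.*
2. *There is a unital map of spectra θ: R → T with φ_Tθ ≃ φ and Φ_Tθ ≃ Φ, such that θ_*: R_*(X) → T_*(X) is surjective for every spectrum X.*

The homogeneous units of MF are the elements ±Δᵈ. So condition 1 holds if R satisfies (H2) and has a unit of nonzero degree. This is exactly the case in which the theorem of [JY] has content.

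**Corollary 2.** *Let R satisfy (H1) and (H2), and have a unit of nonzero degree. Then θ exists as in Theorem 1, and the following hold.*

- *(a) For every finite complex X, the map R^*(X) → T^*(X) is onto, and these two groups have the same image in 𝒦^*(X).*
- *(b) An integer multiple kΔᵈ lies in Φ(R_*) if and only if 24/gcd(24,d) divides k. In particular, the degrees of units are divisible by 576.*
- *(c) Every element of the stable homotopy groups of spheres detected by T is detected by R. Also K(2)_*R ≠ 0 at every prime.*
- *(d) The map MU_*R → MU_*T is a surjective ring homomorphism, independent of the choice of θ.*

The condition on Δ⁻ᵈ is weaker than periodicity. At a physical level, a theory with genus Δ⁻²⁴ was constructed in [AKL], following a suggestion of Gaiotto and Johnson-Freyd.

Theorem 1 rests on the following result. Fix D ∈ π₅₇₆tmf with modular form Δ²⁴, so that T = tmf[D⁻¹].

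**Theorem 3.** *For every spectrum X, the image of σ_*: M_*(X) → T_*(X) generates T_*(X) as a T_*-module. Consequently, for each z ∈ T_*(X), the class Dᵏz lies in this image for all large k.*

The new cases of Theorem 3 are the primes 2 and 3.

We do not claim that θ is a map of ring spectra. It need not be an equivalence, as R = T × T shows. Unlike [JY], whose aim is a geometric explanation of 576, we use the known structure of T freely.

## 2. Results used

We use the nilpotence, periodicity and thick subcategory theorems [HS], Landweber's filtration and exact functor theorems, and the Hopkins–Ravenel smash product theorem [Ra]. We also use the following facts.

**(F1)** [DFHH, BR, Ho, Ma] The ring T_* is Noetherian, and T_*⊗ℚ = MF⊗ℚ. The group MU_*T is torsion-free. Each T_(p) is E(2)-local, and it is Landweber exact for p ≥ 5. The form kΔᵈ comes from T_* exactly when 24/gcd(24,d) divides k.

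**(F2)** [Ho, De] The map M_* → tmf_* is onto.

**(F3)** Tachikawa and Yamashita [TYa] prove that there is a fibre sequence

$$T\xrightarrow{\varphi_T}\mathcal K\longrightarrow F(T,\Sigma^{-20}I_{\mathbb Z}),$$

whose second map is adjoint to the action T⊗𝒦 → 𝒦 followed by α.

**(F4)** [HR] For odd p, the homology of M_(p) is free and even. For p ≥ 5 its homotopy is even. Put N = MU⟨6⟩, which has an E_∞-map to M. At every prime there is a nonzero finite p-local spectrum Z with even cells such that N⊗Z is a wedge of even suspensions of BP [HR, Corollary 2.2].

**(F5)** [St] The ring H^*(BString; 𝔽₂) is polynomial on the Stiefel–Whitney classes w_n with ds(n−1) ≥ 3. Here ds is the sum of the binary digits.

**(F6)** [ABP, La, DFHH] Let p be 2 or 3. Then L := L_{K(1)}M is equivalent to L_{K(1)}MSpin.

- At p = 2, it is a 2-completed wedge of copies of KO, and there is a unital map κ: KO → L.
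- At p = 3, it has even homotopy.

At both primes, π_*L_{K(1)}tmf is the degreewise p-completion of KO_*[j⁻¹].

**(F7)** [DH, DFHH] Let p be 2 or 3, and put k = 𝔽_{p²}. Let C/k be the supersingular curve y²+y = x³ or y² = x³−x, respectively. Let E be the Morava E-theory of Ĉ, with maximal ideal 𝔪 ⊂ E₀. Put

𝕊 = Aut(Ĉ), 𝔾 = 𝕊 ⋊ Gal(k/𝔽_p), G = Aut(C) ⋊ Gal(k/𝔽_p).

Then L_{K(2)}T ≃ E^{hG}. This is the K(2)-local colimit of the E_∞-rings E^{hU} over the open subgroups U ⊃ G. For each closed subgroup U ⊂ 𝔾, the ring π₀L_{K(2)}(E⊗E^{hU}) is the ring of continuous functions 𝔾/U → E₀, and the odd homotopy groups vanish.

**(F8)** [AHS, AHR] The scheme Spec E₀N naturally classifies cubical structures on the ideal sheaf of the origin in the formal group of E. The map N → T → E corresponds to the restriction of the unique cubical structure on the elliptic curve.

## 3. Theorem 3 implies Theorem 1

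Condition 2 implies condition 1, because αφ_T = 0 by (F3) and D⁻¹ lifts to R_*. Now assume condition 1.

Form the pullback of E_∞-rings P = 𝒦 ×_H HMF^ℚ. By (H1) there are ring maps f: R → P and f_T: T → P. The fibre of P → 𝒦 is rational, with homotopy in odd degrees. Hence [X,P] → [X,𝒦] is injective whenever X_*⊗ℚ is even. In particular, fs ≃ f_Tσ.

For each positive multiple k of d, choose w_k ∈ R_* with Φ(w_k) = Δ^{−24k}. The same injectivity gives f(w_k) = f_T(D⁻ᵏ).

**Lemma 4.** *For every X and every z ∈ T_*(X), there is r ∈ R_*(X) with the same image as z in P_*(X).*

*Proof.* By Theorem 3, write Dᵏz = σ_*(m) with k a positive multiple of d. Take r = w_k·s_*(m). ∎

### Existence of θ

A weakly holomorphic modular form of weight 2 has constant term zero. So the composite P → 𝒦 → Σ⁻²⁰I_ℤ → Σ⁻²⁰Hℚ is null. The restriction of α to P therefore factors through a map

χ: P → Σ⁻²¹I_{ℚ/ℤ}.

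A map from any spectrum X to this target is the same as a homomorphism π₋₂₁X → ℚ/ℤ. Since αφ = 0, the homomorphism χf lifts to a homomorphism π₋₂₁R → ℚ. The source is torsion, so χf = 0.

Let μ: T⊗R → P be the product of f_T and f. Apply Lemma 4 with X = R. Because f is a ring map, it shows that the image of μ on homotopy groups lies in the image of f. Hence χμ = 0.

It follows that T⊗R → 𝒦 → Σ⁻²⁰I_ℤ is null. By (F3), φ lifts to a map θ: R → T. Injectivity of q-expansion gives Φ_Tθ ≃ Φ.

The map φ_T is rationally injective, so θ(1) − 1 is torsion. Since MU_*T is torsion-free, the nilpotence theorem shows that θ(1) − 1 is nilpotent. Multiplying θ by θ(1)⁻¹ makes it unital without changing φ_Tθ.

### Surjectivity

By Spanier–Whitehead duality and filtered colimits, it suffices to lift every map t₀: F₀ → T with F₀ finite. We construct finite spectra F_i and maps

t_i: F_i → T, r_i: F_i → R, g_i: F_i → F_{i+1}

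such that

t_i = θr_i + t_{i+1}g_i and MU_*(g_i) = 0.

Given t_i, Lemma 4 applied to the dual of F_i gives r_i with φr_i = φ_Tt_i. The difference t_i − θr_i is killed by φ_T, so it is torsion. It is therefore zero on MU-homology.

Now MU_*F_i is finitely generated over MU_*, and T is a filtered colimit of finite spectra. So the difference factors as t_{i+1}g_i with F_{i+1} finite and MU_*(g_i) = 0.

The telescope of the g_i is MU-acyclic. It is T-acyclic by (F1) and the smash product theorem. Thus F₀ → F_n → T⊗F_n is null for some n. Since t_n factors through T⊗F_n, we get t_n g_{n−1}⋯g₀ = 0. Hence

t₀ = θ(r₀ + r₁g₀ + ⋯ + r_{n−1}g_{n−2}⋯g₀).

This proves Theorem 1. ∎

*Proof of Corollary 2.* Part (a) is Theorem 1 for the dual of X. Part (b) follows from (a) and (F1). Part (c) follows from unitality and from surjectivity for X = K(2). For (d), the ring map MU_*T → MU_*𝒦 is injective by (F1), and its composite with MU_*θ is the ring map MU_*φ. ∎

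**Sharpness.** The ring P satisfies (H1) and has a unit of degree 24. Its connective cover satisfies both (H1) and (H2). Both rings contain a class with genus Δ, so neither admits a lift θ. Thus neither (H2) nor the periodicity hypothesis can simply be deleted from Corollary 2.

## 4. A localization of string bordism

The rest of the paper proves Theorem 3. Its second sentence follows from its first by (F2). Put

𝒬(X) = T_*(X) / T_*·σ_*M_*(X).

It suffices to show that 𝒬(F) = 0 for finite F, one prime at a time. From now on everything is p-local.

For p ≥ 5, the spectrum M is complex orientable and T_*(X) = T_* ⊗_{MU_*} MU_*X. So 𝒬(X) = 0. **Assume henceforth that p is 2 or 3.**

We first treat complexes of type at least 2, using a transfer argument (§5). We then treat the v₁-periodic part (§6). Bounds on torsion (§7) allow us to combine the two (§8).

Normalize the complex Z of (F4) to have a bottom cell S → Z in dimension zero. It has type 0. So every spectrum X lies in the thick subcategory generated by X⊗Z. Put I_n = (p, v₁, …, v_{n−1}).

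The next lemma constructs v_n-elements of the kind studied by Hovey [Hv].

**Lemma 5.** *For n = 1, 2 there is x_n ∈ N_* whose Hurewicz image in BP_*N is congruent modulo I_n to a positive power of v_n.*

*Proof.* The spectrum W = N⊗Z⊗Z^∨ is a wedge of suspensions of BP. So every primitive of BP_*W/I_n comes from W_*. Apply this to v_n times the identity. We obtain an N-linear self-map of N⊗Z that acts on BP-homology as v_n modulo I_n.

The module BP_*(N⊗Z) is finite and free over BP_*N, on even generators. The determinant y of the self-map is primitive, because it is a comodule endomorphism of the top exterior power. It is congruent modulo I_n to a positive power of v_n.

Since N lies in the thick subcategory generated by a wedge of suspensions of BP, its Adams–Novikov spectral sequence has a horizontal vanishing line at a finite page. All classes of positive filtration are p-power torsion. By the Leibniz rule, some p-power of y is a permanent cycle. Let x_n represent it. ∎

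The iterated cofibre T/(p,x₁,x₂) is E(2)-local and is K(n)-acyclic for n = 0, 1, 2. So it is zero. As T_* is Noetherian, Nakayama's lemma shows that p, σ(x₁), σ(x₂) generate the unit ideal of T_*.

Multiply a relation expressing this by a power of D, and lift its coefficients using (F2). This gives a homogeneous element δ in the ideal (p,x₁,x₂) of M_* such that σ(δ) is a positive power of D. Define

A = M[δ⁻¹], u = x₁^{|δ|} δ^{−|x₁|} ∈ A₀.

The map σ extends to an E_∞-map A → T that is surjective on homotopy. Therefore

𝒬(F) = coker(A_*F → T_*F).

For finite F, this is a finitely generated T_*-module.

**Lemma 6.** *Let X be an A-module. Then X is E(2)-local, X[u⁻¹] is E(1)-local, and L_{K(1)}X = X[u⁻¹]^∧_p. Moreover, π_*(X⊗Z) → E(2)_*(X⊗Z) is injective.*

*Proof.* The spectrum N⊗Z has even homotopy. So Z → N⊗Z extends over the remaining cells of MU⊗Z, which are even. Extending N-linearly and then tensoring over N with X shows that X⊗Z is a retract of X′ = MU⊗X⊗Z.

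By the choice of δ, the elements v₀ = p, v₁, v₂ generate the unit ideal of MU_*A. Hence X′ is the finite Čech limit of its localizations at products of these elements. These localizations are E(2)-local. So X′ is E(2)-local, and therefore so are X⊗Z and X.

After inverting u, the elements p and v₁ already generate the unit ideal. The same argument shows that X[u⁻¹] is E(1)-local. The map X → X[u⁻¹] is a K(1)-equivalence by Lemma 5, which gives the formula for L_{K(1)}X.

Finally, X′_* embeds in the sum of its localizations at v₀, v₁ and v₂. For i ≤ 2, the map v_i⁻¹MU_* → E(2)_*(v_i⁻¹MU) is faithfully flat. Indeed, E(2) gives a faithfully flat cover of the stack of formal groups of height at most 2 [Na]. So X′_* → E(2)_*X′ is injective, and the same holds for the retract X⊗Z. ∎

## 5. Height two

The geometric input is that the string orientation determines the supersingular curve as an algebraization of its formal group.

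**Lemma 7.** *The map from E₀N to the ring of continuous functions 𝔾/G → k, induced by N → T, is onto.*

*Proof.* A unital k-algebra of locally constant functions on a profinite set contains all such functions if it separates points. We have 𝔾/G = 𝕊/Aut(C). By (F8), the map from this set to the k-points of Spec E₀N is the orbit map of the canonical cubical structure on Ĉ. So we must show that any g ∈ 𝕊 fixing this structure lies in Aut(C).

Let ℒ be the ideal sheaf of the origin of C. The cubical structure trivializes the line bundle on C³ with fibre

$$\frac{\mathcal L_0\,\mathcal L_{a+b}\,\mathcal L_{a+c}\,\mathcal L_{b+c}}{\mathcal L_a\,\mathcal L_b\,\mathcal L_c\,\mathcal L_{a+b+c}}.$$

Restrict to c = −b and trivialize the constant line ℒ₀. We obtain a rational function on C² with divisor

[a+b=0] + [a−b=0] − 2[a=0] − 2[b=0].

It is therefore a nonzero multiple of x(a) − x(b). So g preserves the formal expansion of x(a) − x(b) up to a scalar. In the field k((z)) of Laurent series at the origin, this gives

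g^*x = λx + r, with λ ∈ k^× and r ∈ k.

Suppose p = 3. The automorphism g scales the invariant differential dx/y, so it also scales y. Hence g^* restricts to an automorphism of the coordinate ring of C∖{0}. Thus g ∈ Aut(C).

Suppose p = 2. The group Aut(C)/{±1} has order 12 and acts on x by all twelve affine transformations over 𝔽₄. After composing g with an element of Aut(C), we may assume that g^*x = x. Then g^* is an automorphism of the quadratic extension k((z))/k((1/x)). Thus g = ±1. ∎

For the rest of this section, smash products are K(2)-localized, and Ê_*X means π_*L_{K(2)}(E⊗X). Fix a finite spectrum F of type at least 2, and put ℰ = F⊗F^∨. The next proof uses the p-th power argument of Hopkins and Smith [HS].

**Lemma 8.** *Let R₁ → R₂ be a map of K(2)-local E_∞-rings such that Ê₀R₁ → Ê₀R₂/𝔪 is onto. For each idempotent e ∈ π₀R₂, the element e⊗1 ∈ π₀(R₂⊗ℰ) lifts to π₀(R₁⊗ℰ).*

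*Proof.* Put B_i = Ê_*(R_i⊗ℰ). This ring is killed by a power of 𝔪, and the image of Ê₀R_i in it is central. It is a discrete 𝔾-module, because R_i⊗ℰ is a filtered colimit of finite spectra of type at least 2. The multiplicative descent spectral sequence

H^*_c(𝔾; B_i) ⇒ π_*(R_i⊗ℰ)

has a horizontal vanishing line at a finite page, by the Hopkins–Ravenel theorem.

Choose an element of Ê₀R₁ that maps to e modulo 𝔪. Its image in B₁ has a finite 𝔾-orbit. Let y be the product of the elements of that orbit. Then y is central and invariant. Since e is invariant, y maps to e plus a central nilpotent element of B₂.

Both rings are killed by a power of p. So for a large power ℓ of p, the element y^ℓ maps to e. By the Leibniz rule, we may also take y^ℓ to be a permanent cycle.

Let ε ∈ π₀(R₁⊗ℰ) represent y^ℓ. It maps to e + n, where n has positive filtration and is therefore nilpotent. Since e is central, for a large power ℓ′ of p we have

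(e+n)^{ℓ′} = e(1+n)^{ℓ′} + (1−e)n^{ℓ′} = e.

So ε^{ℓ′} is the required lift. ∎

**Proposition 9.** *If F is finite of type at least 2, then 𝒬(F) = 0.*

*Proof.* By Lemma 6, the ordinary smash products of A and T with F are already K(2)-local. So we may replace A and T by their K(2)-localizations Â and T̂ = E^{hG}.

Let t ∈ T̂_*F. By (F7), t comes from a class t_U ∈ Λ_*F, where Λ = E^{hU} for some open subgroup U ⊃ G. The algebra E⊗Λ is a finite product of copies of E. In particular, Λ is dualizable [HSt, Theorem 8.6]. Let

τ: Λ → Λ⊗Λ^∨ → L_{K(2)}S

be the trace of multiplication.

The multiplication map E⊗Λ → E is the projection onto one factor. It is equivariant for the action of G on E, because Λ → E factors through E^{hG}. Taking homotopy fixed points, and using dualizability of Λ, gives a splitting of T̂-algebras

T̂⊗Λ ≃ T̂ × T′

whose first projection is the multiplication map m: T̂⊗Λ → T̂. Let e be the idempotent (1,0). Traces commute with base change, and the trace on the factor T̂ is the identity. Hence

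(1⊗τ)∘e = m. (∗)

Apply Lemma 8 to Â⊗Λ → T̂⊗Λ. Its hypothesis holds by Lemma 7, since tensoring with Λ replaces Ê₀ by a finite product of copies of itself. We obtain an (Â⊗Λ)-linear self-map ẽ of Â⊗Λ⊗F whose base change to T̂ is multiplication by e. By (∗), the class

(1⊗τ⊗1) ẽ (1⊗t_U) ∈ Â_*F

maps to (m⊗1)(1⊗t_U) = t. ∎

## 6. Height one

Smash products are again the ordinary ones. Put L_A = L_{K(1)}A and L_T = L_{K(1)}T. For a finite torsion spectrum F, Lemma 6 gives

(L_A)_*F = A_*F[u⁻¹] and (L_T)_*F = T_*F[u⁻¹].

At p = 2, put Y = S/2 ⊗ Cη. It has type 1 and admits a v₁-self-map of degree 2 [DM]. Also KO⊗Y ≃ KU/2.

**Lemma 10.** *Let p = 2, and let X be A or T. For every finite torsion spectrum F, the map κ induces an isomorphism*

π₀L_X ⊗ KO_*F → X_*F[u⁻¹].

*The group π₀L_X is torsion-free.*

*Proof.* By (F6), the homotopy groups of L and of L_{K(1)}tmf have the following pattern modulo 8. They vanish in degrees 3, 5, 6, 7, are torsion-free in degrees 0, 4, and are killed by 2 in degrees 1, 2.

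This pattern is preserved by inverting an element of degree divisible by 8 and then 2-completing. So it holds for L_X. In particular, both sides of the map are homology theories in F.

The long exact sequences for Cη and S/2 give (L_X)₀Y = π₀L_X/2 and (L_X)₋₁Y = 0. Since κ is unital, the map is an isomorphism for Y in degrees 0 and −1. The self-map of Y extends this to all degrees. The thick subcategory theorem extends it to all F. ∎

**Proposition 11.** *If F is a finite torsion spectrum, then 𝒬(F)[u⁻¹] = 0.*

*Proof.* The π_*L_T-module T_*F[u⁻¹] is generated by the image of A_*F[u⁻¹]. At p = 2, this follows from Lemma 10. At p = 3, the ring L is complex orientable, and L_T is K(1)-local with even torsion-free homotopy. So L_T is Landweber exact, and the claim follows from the factorization MU → L_A → L_T.

The Noetherian ring T_*[u⁻¹] has bounded p-power torsion. So π_*L_T is its degreewise p-adic completion. A power of p kills T_*F[u⁻¹], so the same classes generate it over T_*[u⁻¹]. ∎

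## 7. Bounds on torsion

Kitchloo and Laures [KL] computed K(2)_*BString. We need the following uncompleted statement, which we prove directly.

**Lemma 12.** *The BP_*-module E(2)_*M is Landweber exact.*

*Proof.* At p = 3 it is free over E(2)_*, by (F4). Let p = 2.

For J = {0,1,2}, {1,2}, {2}, let k_J be BP⟨2⟩, BP⟨2⟩/2, BP⟨2⟩/(2,v₁), respectively. The Adams E₂-term for (k_J)_*M is the homology of

H_*(M;𝔽₂)[v_j : j ∈ J], with differential d = Σ_{j∈J} v_jQ_j.

Here the Q_j are the Milnor primitives, and the Adams filtration s is the polynomial degree in the v_j.

*Claim: in filtrations s ≥ 1, this homology lies in even stems.*

The claim implies that v₂ kills the odd part of (k_J)_*M, since v₂ raises Adams filtration. So v₂⁻¹(k_J)_*M is even for all three J. The long exact sequences then show that 2 acts injectively on E(2)_*M and that v₁ acts injectively on E(2)_*M/2. As v₂ is invertible, the lemma follows.

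*Proof of the claim.* Put d_j = 2^{j+1}−1. The operations Q₀, Q₁, Q₂ kill the Thom class for degree reasons. So we may replace M by BString.

Let V be the space of indecomposables of H^*BString. The splitting principle and Newton's identities give

Q_jw_n ≡ (n+d_j) w_{n+d_j} modulo decomposables.

Thus Q_j kills V_odd.

It also maps V_even onto V_odd. Indeed, let w_m be an odd generator in (F5). Then ds(m) ≥ 4, so m ≥ 15. For n = m − d_j we have

ds(n−1) = ds(m−2^{j+1}) ≥ ds(m) − 1 ≥ 3.

So w_n is an even generator, and it maps to w_m.

Filter H^*BString by powers of the augmentation ideal. The filtration is finite in each degree and is preserved by the Q_j. It therefore suffices to prove the claim with H_*M replaced by the graded dual W of Sym(V).

Give Sym(V) and W a second grading i, the polynomial degree in V_odd. On W, each Q_j lowers i by one. The parity of i is the parity of the stem.

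For fixed j, the complex (Sym V, Q_j) is a tensor product of two kinds of factors:

- 𝔽₂[a,b], with a even and Q_ja = b, whose homology is 𝔽₂[a²];
- 𝔽₂[c], with c even and zero differential.

So H(W;Q_j) is concentrated in i = 0.

Let H^J_{i,s} be the homology of W[v_j : j ∈ J]. We show by induction on |J| that it vanishes when i ≥ 1 and s ≥ 1. The case J = ∅ is trivial. Let j = min J. The exact sequence

$$H^{J\setminus\{j\}}_{i+1,s}\to H^J_{i,s}\xrightarrow{v_j}H^J_{i,s+1}$$

shows that v_j is injective in this range.

Now take a cycle z with i ≥ 1, and let z′ be its component of highest degree in W. Among the operations in d, the operation Q_j lowers degree the least. So Q_jz′ = 0, and hence z′ = Q_jy for some y. The cycle v_jz − dy has smaller highest degree in W. Repeating this, some v_j^n z is a boundary. By injectivity of v_j, the class of z is zero when s ≥ 1. ∎

Call a ℤ[u]-module *negligible* if a power of u kills it. Call it *tame* if its u-power torsion submodule is negligible. Submodules and extensions of tame modules are tame. If a map has negligible kernel and cokernel, its source is tame exactly when its target is.

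**Proposition 13.** *Let F be finite. Then A_*F has bounded p-power torsion. If F is a torsion spectrum, then A_*F is tame.*

*Proof.* Since δ is a unit of positive degree, it suffices to find bounds in each degree separately.

**Step 1: the complex Z⊗F.** By Lemmas 6 and 12, A_*(Z⊗F) embeds in

E(2)_*A ⊗_{BP_*} BP_*(Z⊗F).

By Landweber's filtration theorem, this module has a finite filtration whose quotients are shifts of the modules E(2)_*A/I_n. On each quotient, p acts injectively or as zero. If F is torsion, only n ≥ 1 occurs. Then u also acts injectively or as zero, by Lemma 5. So both assertions hold for Z⊗F.

**Step 2: p-power torsion.** Let h: Z′ → S be the fibre of S → Z. The finite spectrum Z′ has only odd cells, so h has finite order. Hence a power of p kills the kernel of A_*F → A_*(Z⊗F). This proves the first assertion.

From now on F is torsion.

**Step 3: the complex Cη⊗F.** By (F6), L⊗Cη has even homotopy. Since Z′⊗Cη has odd cells, the L-module map L⊗h⊗Cη is null.

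It follows that A⊗h⊗Cη⊗F becomes null after inverting u. Its source is a compact A-module, so a power of u kills this map. Thus

A_*(Cη⊗F) → A_*(Z⊗Cη⊗F)

has negligible kernel, and A_*(Cη⊗F) is tame.

At p = 3, the spectrum F is a retract of Cη⊗F, and we are done. Let p = 2.

**Step 4: Moore spectra.** The map KO_n(S/2) → KO_nY is zero for −5 ≤ n ≤ −1. For odd n the target vanishes, and for n = −2 the source vanishes. For n = −4 it is the reduction modulo 2 of complexification, which is multiplication by 2.

By Lemma 10, the image of A_n(S/2) → A_nY is therefore u-power torsion for these n. By Step 3 it is negligible. So for some c,

u^c A_n(S/2) ⊂ η A_{n−1}(S/2) for −5 ≤ n ≤ −1.

Since η⁴ = 0, the groups A₋₁(S/2) and A₋₂(S/2) are negligible. By induction, so are A₋₁(S/2^i) and A₋₂(S/2^i) for each i.

The group A₋₁ is rationally zero. By Step 2 it is killed by some 2^i, so it embeds in A₋₁(S/2^i). Hence it too is negligible. It follows that for each i both maps

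A₀/2^i → A₀(S/2^i) → A₀(S/2^i⊗Cη) (∗∗)

have negligible kernel and cokernel. By Step 3, A₀/2^i is tame.

For large i, the 2-power torsion subgroup of A₀ embeds in A₀/2^i. It maps to zero in the torsion-free group π₀L_A, and hence in A₀(S/2^i)[u⁻¹]. So it is u-power torsion in a tame module, and is negligible.

**Step 5: all torsion complexes.** Let 𝒞 be the Serre quotient of the category of ℤ[u]-modules by the negligible modules. Multiplication by u is invertible in 𝒞. By the end of Step 4, the functor A₀⊗− from finite abelian 2-groups to 𝒞 is exact.

The group KO₀F is finite. So the homomorphism κ_*: KO₀F → A₀F[u⁻¹] lifts to A₀F after multiplication by some u^c. Any two such lifts agree after multiplication by a further power of u. Extending A₀-linearly and dividing by u^c defines a natural transformation

β_F: A₀⊗KO₀F → A₀F

of homological functors from finite torsion spectra to 𝒞.

For F = Y, this is the composite (∗∗) with i = 1, so it is an isomorphism. For F = ΣY, the source is zero. The target is tame by Step 3 and u-power torsion by Lemma 10, so it is also zero in 𝒞.

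The degree-two self-map of Y induces isomorphisms on both functors. Indeed, its cofibre F′ has type 2, so KO⊗F′ = 0 and A[u⁻¹]⊗F′ = 0. By compactness, a power of u then kills A⊗F′.

So β is an isomorphism on all suspensions of Y. By the thick subcategory theorem, it is an isomorphism on all finite torsion spectra. Thus A₀F is isomorphic in 𝒞 to a finite sum of the tame modules A₀/2^i, and is itself tame. Suspending F gives the other degrees. ∎

## 8. Proof of Theorem 3

**Lemma 14.** *Let v be a self-map of a finite spectrum F. Suppose that A_*F has bounded v-power torsion and that 𝒬(F/vⁿ) = 0 for all n ≥ 1. Then 𝒬(F) = v𝒬(F).*

*Proof.* Let v^c kill the v-power torsion of A_*F. Given t ∈ T_*F, lift its image in T_*(F/v^{c+1}) to a class a′ ∈ A_*(F/v^{c+1}). The boundary ∂a′ ∈ A_*F is killed by v^{c+1}, and hence by v^c.

The image of a′ in A_*(F/v) has boundary v^c∂a′ = 0. So it comes from some a ∈ A_*F. The class t − σ_*a vanishes in T_*(F/v), and is therefore divisible by v. ∎

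If F has type at least 2, then 𝒬(F) = 0 by Proposition 9.

**Type 1.** By [HS], F has a self-map v that acts as a power of v₁ on K(1)-homology and as zero on the other Morava K-theories. In the ring π_*(A⊗F⊗F^∨), suitable powers of v and x₁ have the same Hurewicz image in every Morava K-theory. Their difference is nilpotent, by the nilpotence theorem.

These elements commute, and the ring is killed by a power of p. So further p-th powers of them are equal. We may therefore assume that v acts on A⊗F, and hence on T⊗F, as a power of x₁.

The cofibres F/vⁿ have type 2. So Lemma 14 applies, by Propositions 9 and 13, and gives 𝒬(F) = v𝒬(F). By Proposition 11 and finite generation, a power of v kills 𝒬(F). Hence 𝒬(F) = 0.

**Type 0.** Apply Lemma 14 with v = p, using Proposition 13 and the previous cases. This gives 𝒬(F) = p𝒬(F). Rationally F is a wedge of spheres, and A_* → T_* is onto, so 𝒬(F)⊗ℚ = 0. By finite generation, a power of p kills 𝒬(F). Hence 𝒬(F) = 0.

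This proves Theorem 3, and with it Theorem 1 and Corollary 2. ∎
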